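\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}

\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\LCS}{LCS}
\newcommand*{\0}{\textsf{0}}
\newcommand*{\1}{\textsf{1}}
\newcommand*{\2}{\textsf{2}}

\begin{document}

\title{Long common subsequences in sets of words:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bukh and Ma showed that among any $r+k+2$ long words of length $n$ over a $k$-letter alphabet, some two have a common subsequence of length at least $\frac nk+cn^{1-1/r}$, where $c=c(k,r)>0$. We prove this by a short counting argument, which also improves the dependence of $c$ on $r$ from $r^{-9}$ to $r^{-3}$.
\end{abstract}

\section{Introduction}
Write $[k]\eqdef\{1,\dotsc,k\}$, and let $[k]^n$ be the set of \emph{words} of length $n$ with letters in $[k]$. Erasing some of the letters of a word leaves a \emph{subsequence} of it. The word $w$ repeated $m$ times is written $w^m$. We denote by $\LCS(u,v)$ the greatest length of a word that is a subsequence of both $u$ and $v$. For a family $\mathcal F$ of words, $\LCS(t,\mathcal F)$ is the largest $\ell$ such that every list of $t$ words from $\mathcal F$, with repetitions allowed, has two entries $u,v$ satisfying $\LCS(u,v)\ge\ell$.

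For the family of permutations, this quantity was studied by Beame, Blais and Huynh-Ngoc \cite{BBH} and by Bukh and Zhou \cite{BZ}. For $\mathcal F=[k]^n$ it measures how many deletions a code with $t$ codewords can correct. In the binary case Guruswami, He and Li \cite{GHL} found absolute constants $A,\delta>0$ such that, for large $n$, any $2^{(\log n)^A}$ words of length $n$ include two with a common subsequence of length $(\frac12+\delta)n$.

Our subject is much smaller sets of words. Any $k+1$ words include two that share a most frequent letter, so $\LCS(t,[k]^n)\ge n/k$ for all $t\ge k+1$. Bukh and Ma \cite{BM} determined the order of the excess over $n/k$ for each fixed $t\ge k+3$. We give a short proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
Let $k\ge2$, $r\ge1$ and $n\ge400kr^{r+3}$ be integers. Then
\[
  \LCS(r+k+2,[k]^n)\ge\frac nk+cn^{1-\frac1r},
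  \qquad\text{where } c=\frac{k^{1/r-2}}{1100r^3}.
\]
\end{thm}

Theorem~1 of \cite{BM} has $c=\Theta(r^{-9}k^{1/r-2})$ and assumes $n\ge k(10r)^{9r}$, so it follows from Theorem~\ref{thm:main}.

The exponent $1-1/r$ cannot be raised. For $n=km^r$, take the words
\[
  w_i\eqdef\bigl(\1^{m^i}\2^{m^i}\dotsm\textsf{k}^{m^i}\bigr)^{m^{r-i}},\qquad 0\le i\le r,
\]
together with the reversal of $w_r$ and the $k$ constant words. It is shown in \cite{BM} that no two of these have a common subsequence longer than $n/k+km^{r-1}$.

\medskip

Let $B_k^n$ consist of the \emph{balanced} words in $[k]^n$, those in which each letter appears exactly $n/k$ times. For such words one needs $k$ fewer of them. The next statement strengthens Theorem~2 of \cite{BM} in the same way.

\begin{thm}\label{thm:balanced}
Let $k,r,n$ be as in Theorem~\ref{thm:main}, with $k$ dividing $n$. Then
\[
  \LCS(r+2,B_k^n)\ge\frac nk+c'n^{1-\frac1r},
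  \qquad\text{where } c'=\frac{k^{1/r-1}}{1100r^3}.
\]
\end{thm}

The plan of the proof comes from \cite{BM}: pass to balanced binary words, set aside two exceptional words at each location, sort the $\0$'s into $r-1$ scales, and average over shifts. The final common subsequence matches $\1$'s at a fixed offset and switches to $\0$'s where both words have many, as in \cite{BM} and in the ``Green strategy'' of \cite{GHL}. The scale of a $\0$ is selected by a stopping rule of the kind used in the Calder\'on--Zygmund decomposition \cite{CZ}.

The simplification has two sources. First, we work with a fixed system of nested blocks, and bound the number of $\0$'s in a useful block from both sides. Blocks of one scale are disjoint, and a shift pairs them off in order. This removes the Vitali covering lemma, the boundary estimates, and the construction of a non-crossing matching that are needed in \cite{BM}. Second, we count all nearby pairs of $\0$'s of equal scale, whereas \cite{BM} compares only $\0$'s with the same index. The pigeonhole principle then gives the required correlation directly, with no use of the Cauchy--Schwarz inequality.

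\medskip

Section~\ref{sec:reductions} derives both theorems from a statement about binary words, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:problems} discusses two questions that the argument leaves open. The proofs use no outside results, and no rounding is suppressed in them.

\section{Reductions}\label{sec:reductions}
Everything rests on the following statement.

\begin{thm}\label{thm:binary}
Let $r,m,N$ be positive integers with $N\ge300r^3m^r$. Among any $r+2$ binary words, each having exactly $N$ $\0$'s and $N$ $\1$'s, some two have a common subsequence of length at least $N+m^{r-1}$.
\end{thm}

Given $k,r,n$ as in Theorem~\ref{thm:main}, put
\[
  x\eqdef\Bigl(\frac{n}{400kr^3}\Bigr)^{1/r},\qquad m\eqdef\lfloor x\rfloor,\qquad D\eqdef m^{r-1}.
\]
Since $x\ge r$, we have $m\ge1$ and $m\ge(1-1/r)x$, whence $D\ge x^{r-1}/e$. As $400e<1100$, it follows that
\begin{equation}\label{eq:choice}
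  \frac nk\ge400r^3m^r\qquad\text{and}\qquad D\ge\frac{(n/k)^{1-1/r}}{1100r^3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Erase all letters but $\1$ and $\2$, and apply Theorem~\ref{thm:binary} with $N=n/k$. This gives a common subsequence of length $n/k+D$, which is enough by~\eqref{eq:choice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:choice}, it suffices to find a common subsequence of length at least $\ell\eqdef(n+D)/k$. We are done if some letter appears at least $\ell$ times in each of two words. Otherwise, after discarding at most one word per letter, we have $r+2$ words in which every letter appears fewer than $\ell$ times. In these words every letter appears more than $n-(k-1)\ell=\ell-D$ times, and so at least $N\eqdef\lceil\ell\rceil-D$ times. Keep $N$ copies of $\1$ and $N$ copies of $\2$ in each word, and erase the rest. Since $N\ge n/k-D\ge300r^3m^r$, Theorem~\ref{thm:binary} gives a common subsequence of length $N+D\ge\ell$.
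\end{proof}

\section{The proof of Theorem~\ref{thm:binary}}\label{sec:proof}
If $r=1$, two of the three words start with the same letter, and so both contain $\0\1^N$ or both contain $\1\0^N$. Let $r\ge2$, put $D\eqdef m^{r-1}$, and suppose for contradiction that every two of the words satisfy $\LCS(u,v)<N+D$.

In outline, we show that at each location $r$ of the words have many $\0$'s, and that each of these $\0$'s lies in a dense block of one of $r-1$ sizes. Hence some two words have many nearby $\0$'s in dense blocks of the same size. A suitable shift then aligns enough of these blocks.

For a positive integer $L$, cut a word immediately after every $L$'th $\1$. The pieces that contain $L$ $\1$'s are its \emph{$L$-blocks}, numbered from left to right. For example, the $2$-blocks of $\0\1\0\0\1\1\0\1\0\1\0$ are $\0\1\0\0\1$ and $\1\0\1$. Every block ends in a $\1$, and if $L$ divides $L'$, then each $L'$-block is a concatenation of $L$-blocks. We call the first $H\eqdef100r^3m$ of the $3D$-blocks of a word its \emph{segments}. They exist because $3DH\le N$.

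\begin{clm}\label{clm:segments}
For each $h\le H$, at least $r$ of the words have $D$ or more $\0$'s in their $h$'th segment.
\end{clm}
\begin{proof}
Let $p\eqdef3D(h-1)$ be the number of $\1$'s before this segment. If a word has fewer than $D$ $\0$'s in the segment, then it has at least $p+D$ $\0$'s before the segment or at least $N-p-2D$ $\0$'s after it. Accordingly, it contains
\[
  \0^{p+D}\1^{N-p}\qquad\text{or}\qquad\1^{p+3D}\0^{N-p-2D}
\]
as a subsequence. Each of these has length $N+D$, and so is contained in at most one of the $r+2$ words.
\end{proof}

In every segment that has at least $D$ $\0$'s, keep exactly $D$ of them, and erase all other $\0$'s from the words. This neither moves the cuts relative to the $\1$'s nor increases any $\LCS$. From now on we work with these trimmed words.

The \emph{scales} are the numbers $1,m,\dotsc,m^{r-2}$. For a scale $L$, call an $L$-block \emph{rich} if it has at least $2L-1$ and at most $2mL$ $\0$'s.

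\begin{clm}\label{clm:rich}
Every $\0$ lies in a rich $L$-block for some scale $L$.
\end{clm}
\begin{proof}
Take the least scale $L$ for which the $L$-block containing the given $\0$ has at most $2mL$ $\0$'s. There is such a scale, since a segment has at most $D=m\cdot m^{r-2}$ $\0$'s. If $L=1$, the block is rich because it contains a $\0$. If $L>1$, then by minimality it contains an $(L/m)$-block with more than $2L$ $\0$'s, and again it is rich.
\end{proof}

Two $\0$'s from different words form an \emph{$L$-pair} if their segments have the same number and both $\0$'s lie in rich $L$-blocks.

\begin{clm}\label{clm:pairs}
There are a scale $L$ and two words $u,v$ with at least $100mD^2$ $L$-pairs between them.
\end{clm}
\begin{proof}
Fix $h\le H$ and $r$ words given by Claim~\ref{clm:segments}. There are $D^r$ ways to select one $\0$ from the $h$'th segment of each of these words. As there are at most $r-1$ scales, Claim~\ref{clm:rich} shows that every selection includes an $L$-pair for some $L$. A given pair lies in $D^{r-2}$ selections, so we obtain at least $D^2$ distinct pairs. Summing over $h$ gives $HD^2=r^3\cdot100mD^2$ pairs. There are at most $(r-1)\binom{r+2}{2}\le r^3$ choices of a scale and two words, and the claim follows.
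\end{proof}

Fix these $L,u,v$. For an integer $i$, let $a_i$ be the number of $\0$'s in the $i$'th $L$-block of $u$ if that block exists and is rich, and let $a_i\eqdef0$ otherwise. Define $b_i$ likewise for $v$. A segment consists of $3D/L$ $L$-blocks, so Claim~\ref{clm:pairs} gives
\[
  \sum_{\abs s<3D/L}\ \sum_i a_ib_{i+s}\ge100mD^2.
\]
The outer sum has fewer than $6D/L$ terms, so $\sum_ia_ib_{i+s}\ge16mLD$ for some $s$ with $\abs sL<3D$. Put $\mu_i\eqdef\min(a_i,b_{i+s})$. The upper bound in the definition of a rich block gives $a_ib_{i+s}\le2mL\mu_i$, and therefore
\begin{equation}\label{eq:overlap}
  \sum_i\mu_i\ge8D.
\end{equation}

Now match the $j$'th $\1$ of $u$ to the $(j+sL)$'th $\1$ of $v$ whenever both exist. This is a common subsequence of length $N-\abs sL>N-3D$. For each $i$ with $\mu_i>0$, it matches the $i$'th $L$-block of $u$ to the $(i+s)$'th $L$-block of $v$ along $\1^L$. Both blocks also contain $\0^{\mu_i}\1$, so we may use that word in place of $\1^L$. Since the blocks are rich, $\mu_i\ge2L-1$, and the length grows by $\mu_i+1-L\ge\mu_i/2$. Making all these replacements, we get from \eqref{eq:overlap} that
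\[
  \LCS(u,v)\ge N-3D+\frac12\sum_i\mu_i\ge N+D.
\]
This contradiction proves Theorem~\ref{thm:binary}.\qed

\section{Two problems}\label{sec:problems}
Bukh and Ma \cite{BM} raised the possibility that the constant $c$ in Theorem~\ref{thm:main} can be taken independent of $r$. In our proof the whole factor $r^3$ is spent in Claim~\ref{clm:pairs}, on choosing two words and one scale. Can it be avoided by using several scales, or several pairs of words, at once?

The second problem concerns logarithmically many words. For $N\ge600$, apply Theorem~\ref{thm:binary} with $m=2$ and the largest admissible $r$. It shows that among any $\lceil\log_2N\rceil$ balanced binary words of length $2N$, some two have a common subsequence of length at least
\[
  N+\frac{N}{1200(\log_2N)^3}.
\]
Do $O(\log N)$ words already force length $(1+\delta)N$ for some absolute $\delta>0$? This is a variant of another question in \cite{BM}. The theorem of \cite{GHL} reaches that length with quasi-polynomially many words.

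\begin{thebibliography}{9}

\bibitem{BBH}
P.~Beame, E.~Blais and D.-T.~Huynh-Ngoc,
Longest common subsequences in sets of permutations,
arXiv:0904.1615, 2009.

\bibitem{BM}
B.~Bukh and J.~Ma,
Longest common subsequences in sets of words,
\emph{SIAM J. Discrete Math.} 28 (2014), 2042--2049; arXiv:1406.7017.

\bibitem{BZ}
B.~Bukh and L.~Zhou,
Twins in words and long common subsequences in permutations,
\emph{Israel J. Math.} 213 (2016), 183--209; arXiv:1307.0088.

\bibitem{CZ}
A.~P.~Calder\'on and A.~Zygmund,
On the existence of certain singular integrals,
\emph{Acta Math.} 88 (1952), 85--139.

\bibitem{GHL}
V.~Guruswami, X.~He and R.~Li,
The zero-rate threshold for adversarial bit-deletions is less than $1/2$,
FOCS 2021; full version at arXiv:2106.05250.

\end{thebibliography}

\end{document}
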